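\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\G{{\mathcal G}}
\def\D{{\mathcal D}}

\begin{document}

\title{Clustered coloring of sparse graphs with no $K_{s,t}$-subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wood proved that graphs with no $K_{s,t}$-subgraph can be $(s+2)$-colored with monochromatic components of bounded size if they exclude a fixed minor or have bounded layered tree-width.
At least $s+1$ colors are needed, even for bounded tree-width.
We settle two open questions about this gap, recorded by Dujmovi\'c, Esperet, Morin and Wood.

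First, $s+1$ colors suffice whenever the excluded minor can be made planar by deleting $s-1$ vertices, and $s-1$ cannot be replaced by $s$.
For $s=2$ this is the open case of the problem for apex-minor-free graphs; for $s\geq 3$ only one deleted vertex was previously allowed.
Second, for bounded layered tree-width, $s+2$ colors are necessary for every $s \geq 2$.
Our method also shows that graphs drawn in a fixed surface with a bounded number of crossings per edge are $4$-colorable with bounded clustering, which is optimal, and it gives a short proof of the clustered Hadwiger theorem.
It combines the basins used by Liu for counting homomorphisms with covers from asymptotic dimension theory.
\end{abstract}

\section{Introduction} \label{sec:intro}

A {\it $k$-coloring} of a graph\footnote{Graphs in this paper are finite and simple.} gives each vertex one of $k$ colors; adjacent vertices may receive the same color.
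It has {\it clustering $c$} if every connected monochromatic subgraph has at most $c$ vertices.
A class of graphs is {\it $k$-colorable with bounded clustering} if for some $c$, each of its members has a $k$-coloring with clustering $c$.
This notion has been studied intensively, largely because of the clustered version of Hadwiger's conjecture; see \cite{wood} for a survey.

In a sparse class, the number of colors needed is closely tied to the complete bipartite subgraphs that occur.
Liu and Oum \cite{lo} proved that graphs of bounded maximum degree excluding a fixed minor are $3$-colorable with bounded clustering.
Bounding the degree is the same as forbidding a $K_{1,t}$-subgraph, and Liu and Wood extended this theorem to all complete bipartite graphs.
They proved that graphs with no $K_{s,t}$-subgraph are $(s+2)$-colorable with bounded clustering if they exclude a fixed minor, and $(s+1)$-colorable with bounded clustering if the excluded minor is planar \cite{lw2}.
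Both bounds are tight.
So it is natural to ask where the extra color starts to be needed.

A graph is {\it $a$-apex} if it can be made planar by deleting at most $a$ vertices.
In their proof of the clustered Hadwiger conjecture, Dujmovi\'c, Esperet, Morin and Wood \cite{demw} showed that $s+1$ colors still suffice if the excluded minor is $1$-apex and $s \geq 3$.
This is false for $s=1$.
They left the case $s=2$ open.
Dvo\v{r}\'ak \cite{dvorak} proved it for graphs of bounded Euler genus, in a stronger form that allows lists.

\begin{question}[{\cite[Section 1.6]{demw}}] \label{que_apex}
Let $X$ be a $1$-apex graph and $t$ a positive integer.
Are the $X$-minor free graphs with no $K_{2,t}$-subgraph $3$-colorable with bounded clustering?
\end{question}

A {\it layering} of a graph $G$ is a partition $(L_1,L_2,\dots)$ of $V(G)$ such that the ends of each edge lie in the same part or in consecutive parts.
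The {\it layered tree-width} of $G$ is the least $w$ for which $G$ has a layering and a tree-decomposition such that each bag has at most $w$ vertices in each layer.
A minor-closed class has bounded layered tree-width if and only if it excludes a $1$-apex graph \cite{dmw}, but many classes that are not minor-closed have this property too.
The main tool in the work of Liu and Wood is the theorem that graphs of bounded layered tree-width with no $K_{s,t}$-subgraph are $(s+2)$-colorable with bounded clustering \cite{lw1}.
That bound was only known to be tight for $s=1$.

\begin{question}[\cite{lw1,lw2}, see {\cite[Section 1.6]{demw}}] \label{que_layered}
Let $s \geq 2$.
Are the graphs of bounded layered tree-width with no $K_{s,t}$-subgraph $(s+1)$-colorable with bounded clustering?
\end{question}

We answer Question \ref{que_apex} positively and Question \ref{que_layered} negatively.
The positive result goes beyond Question \ref{que_apex} in three ways.
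	\begin{itemize}
		\item It allows the excluded minor to be $(s-1)$-apex, for every $s \geq 1$. This is the largest possible number of apex vertices.
		\item It allows $K_{s,t}$-subgraphs, provided that the side of size $s$ separates most of the other side. So it also contains the main theorem of \cite{demw}.
		\item It is a special case of a theorem (Theorem \ref{main}) that applies to classes that exclude no minor, such as graphs drawn with few crossings per edge.
	\end{itemize}

\subsection{An obvious lower bound} \label{sec:obvious}

The known lower bounds come from duplication.
The {\it triangulated $n \times N$ grid} has vertex-set $[n] \times [N]$, where $(i,j)$ is adjacent to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ whenever these exist.
The Hex lemma \cite{gale} states that every $2$-coloring of the triangulated $n \times n$ grid has a monochromatic path with at least $n$ vertices.

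Fix a positive integer $c$.
For a graph $F$, let $F^+$ consist of $c$ disjoint copies of $F$ and a new vertex adjacent to all of their vertices.
Let $D_1$ be the path on $c+1$ vertices and let $T_1$ be the triangulated $(c+1)\times(c+1)$ grid.
For $s \geq 2$, let $D_s=D_{s-1}^+$ and $T_s=T_{s-1}^+$.
The following facts are standard \cite{lw2,wood}.

\begin{prop} \label{obvious}
Let $s$ and $c$ be positive integers.
	\begin{enumerate}
		\item $D_s$ has tree-width at most $s$ and no $K_{s,s+2}$-subgraph. In every coloring of $D_s$ with clustering $c$, some clique of size $s+1$ receives $s+1$ distinct colors.
		\item $T_s$ has no $K_{s+4}$-minor, no $K_{s,s+6}$-subgraph, and no $(s+1)$-coloring with clustering $c$.
	\end{enumerate}
\end{prop}

\begin{pf}
In a coloring of $F^+$ with clustering $c$, some copy of $F$ avoids the color of the new vertex.
This gives both coloring statements by induction, since $D_1$ must have an edge with two colors and $T_1$ needs three colors by the Hex lemma.
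Passing from $F$ to $F^+$ increases the tree-width and the size of the largest complete minor by at most one.
Finally, consider $s$ vertices of $D_s$ or $T_s$.
If one of them is in a copy of $D_1$ or $T_1$, then it has degree at most $s+1$ or $s+5$, respectively.
Otherwise two of them were added at the same stage, and these two have at most $s-2$ common neighbors.
\end{pf}

\subsection{Main results} \label{subsec:main}

We say that a graph $G$ is {\it $(s,t)$-thin} if for every set $U$ of $s$ vertices, each component of $G-U$ has fewer than $t$ vertices that are adjacent to all vertices in $U$.
Every graph with no $K_{s,t}$-subgraph is $(s,t)$-thin, and so is every subgraph of an $(s,t)$-thin graph.

\begin{theorem} \label{apex_intro}
Let $s,t$ be positive integers, and let $X$ be an $(s-1)$-apex graph.
Then the class of $(s,t)$-thin $X$-minor free graphs is $(s+1)$-colorable with bounded clustering.
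In particular, this holds for the $X$-minor free graphs with no $K_{s,t}$-subgraph.
\end{theorem}

The case $s=2$ answers Question \ref{que_apex}.
Proposition \ref{obvious} shows that Theorem \ref{apex_intro} is sharp in two respects.
The graphs $D_s$ exclude a fixed planar minor, so $s$ colors are not enough.
The graphs $T_s$ exclude the $s$-apex graph $K_{s+4}$, so $s-1$ cannot be replaced by $s$.

The next theorem answers Question \ref{que_layered} and shows that the bound in \cite{lw1} is tight for every $s$.

\begin{theorem} \label{layered_intro}
For any integers $s \geq 2$ and $c \geq 1$, there is a graph of layered tree-width at most $s+1$ that has no $K_{s,s+6}$-subgraph and no $(s+1)$-coloring with clustering $c$.
\end{theorem}

The extra color can nevertheless be saved in an important class of bounded layered tree-width.
A graph is {\it $(g,p)$-planar} if it has a drawing in a surface of Euler genus at most $g$ with at most $p$ crossings on each edge.
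The theorem in \cite{lw1} gives five colors for these graphs.
Dvo\v{r}\'ak and Norin \cite{dn} proved that four colors suffice when $p=0$, and four are necessary even for planar graphs \cite{wood}.

\begin{theorem} \label{crossing_intro}
For any nonnegative integers $g$ and $p$, the class of $(g,p)$-planar graphs is $4$-colorable with bounded clustering.
\end{theorem}

Our starting point is the key idea in the work of Liu \cite{liu} on homomorphism counts, which builds on work of Liu and Wei \cite{lwei}.
In a sparse graph, one can find many disjoint balls of bounded degree, called basins, that are attached to the same small set of vertices.
Whatever occurs in all of those basins is duplicated over that set, so it cannot be a configuration whose duplication is forbidden.
Repeating this gives an ordering of the vertices in which every vertex has a well-behaved basin.
Liu uses the ordering to count.
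We use it to give each vertex a few {\it parents}, whose colors it has to avoid, so that the other edges form a graph of bounded degree.
The basins then show that this graph is $0$-dimensional on the vertices with $s$ parents and $1$-dimensional on the vertices with $s-1$ parents.

Without this last step, the argument already gives the following bound.
(Asymptotic dimension is defined in Section \ref{subsec:notations}.)

\begin{theorem} \label{dim_intro}
Let $\G$ be a monotone class with bounded expansion and with asymptotic dimension at most $d$.
Then for any positive integers $s,t$, the members of $\G$ with no $K_{s,t}$-subgraph are $(s+d)$-colorable with bounded clustering.
\end{theorem}

By Theorem \ref{known} below, the cases $d=1$ and $d=2$ recover the three upper bounds of Liu and Wood quoted above.

\subsection{Organization of this paper}

In Section \ref{sec:basins}, we construct the ordering and the parents.
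In Section \ref{sec:covers}, we prove the required facts about covers and deduce Theorem \ref{dim_intro}.
Section \ref{sec:saving} contains the main theorem (Theorem \ref{main}), and Theorems \ref{apex_intro} and \ref{crossing_intro} are derived from it in Section \ref{sec:concrete}.
Theorem \ref{layered_intro} is proved in Section \ref{sec:layered}, which only depends on Section \ref{sec:obvious}.

\subsection{Notations} \label{subsec:notations}

We write $[n]=\{1,\dots,n\}$.
A vertex is {\it complete to} a set $U$ if it is adjacent to every vertex in $U$.
For $S \subseteq V(G)$ and $v \in V(G)-S$, the {\it $\ell$-basin at $v$ with respect to $S$} is the set of vertices at distance at most $\ell$ from $v$ in $G-S$.

A class is {\it monotone} if it is closed under taking subgraphs.
It has {\it bounded expansion} if for every $\ell$, the graphs obtained from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $\ell$ have bounded average degree.
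We only use this property through weak coloring numbers.
Given a linear order $\preceq$ of $V(G)$, let $W_j(v)$ be the set of vertices $u$ that are the smallest vertex of some path from $v$ to $u$ of length at most $j$.
Note that $v$ is the largest element of $W_j(v)$.
The {\it weak $j$-coloring number} of $G$ is the minimum of $\max_v |W_j(v)|$ over all linear orders.

An {\it $r$-chain} in $G$ is a sequence of vertices in which consecutive terms are at distance at most $r$ in $G$.
A set $Y \subseteq V(G)$ is {\it $(r,R)$-bounded in $G$} if the ends of every $r$-chain contained in $Y$ are at distance at most $R$ in $G$.
A class $\G$ has {\it asymptotic dimension at most $d$} if there is a function $f$ such that for every $G \in \G$ and every positive integer $r$, $V(G)$ is a union of $d+1$ sets that are $(r,f(r))$-bounded in $G$.

We will use the following known results.

\begin{theorem} \label{known}
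\
	\begin{enumerate}
		\item {\rm \cite{zhu}} For every class with bounded expansion and every $j$, the weak $j$-coloring numbers of its members are bounded.
		\item {\rm \cite{no,dmw}} Classes that exclude a fixed minor and classes of bounded layered tree-width have bounded expansion.
		\item {\rm \cite{bbeglps}} Classes of bounded tree-width have asymptotic dimension at most $1$. Classes that exclude a fixed minor and classes of bounded layered tree-width have asymptotic dimension at most $2$.
		\item {\rm \cite{rs}} Every planar graph is a minor of some square grid. For every $n$, the graphs with no $n \times n$ grid minor have bounded tree-width.
		\item {\rm \cite{dew}} For any $g$ and $p$, the $(g,p)$-planar graphs have bounded layered tree-width.
	\end{enumerate}
\end{theorem}

\section{Basins and parents} \label{sec:basins}

The first lemma is a form of \cite[Lemma 4.4]{liu}.
We include a different proof for completeness.
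Its second half is a familiar sunflower argument for weak coloring numbers (compare \cite{nprrs}).

\begin{lemma} \label{basins}
For any positive integers $\ell,m,\omega$, there exists an integer $\Delta$ such that for every nonnull graph $G$ with weak $(3\ell+1)$-coloring number at most $\omega$, either
	\begin{enumerate}
		\item $G$ has maximum degree at most $\Delta$, or
		\item there exist $S \subseteq V(G)$ with $|S| \leq 2\omega$ and $m$ pairwise disjoint $\ell$-basins with respect to $S$ such that every vertex in those basins has degree at most $\Delta$ in $G$, and every vertex in $S$ has a neighbor in each of those basins.
	\end{enumerate}
\end{lemma}

\begin{pf}
Let $q=2^{2\omega}m+\omega$.
By the sunflower lemma \cite{er}, there is an integer $D$ such that among any $D$ distinct sets of size at most $\omega$, there are $q$ whose pairwise intersections are all equal.
Define $\Delta=D+\omega$.

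Fix a linear order $\preceq$ of $V(G)$ with $|W_{3\ell+1}(v)| \leq \omega$ for every $v$.
For $u \in V(G)$, let $C(u)=\{v: u \in W_{2\ell}(v)\}$.
Observe that if $K$ induces a connected subgraph of radius at most $\ell$ and $u$ is the smallest vertex in $K$, then $K \subseteq C(u)$.
In particular, if $|C(u)| \leq D$ for every $u$, then every closed neighborhood has size at most $D$, and Statement 1 holds.

So we may let $u$ be the largest vertex with $|C(u)|>D$.
Let $Y=\{y: y \preceq u\}$, $Z=C(u)-\{u\}$ and $S_0=W_{3\ell+1}(u)$.
Then $|Z| \geq D$, $Z \cap Y=\emptyset$ and $S_0 \subseteq Y$.

\medskip

\noindent{\bf Claim 1:} For every $z \in Z$, each vertex in the $\ell$-basin at $z$ with respect to $S_0$ has degree at most $\Delta$.

\noindent{\bf Proof of Claim 1:}
Let $x$ be a vertex at distance at most $\ell$ from $z$ in $G-Y$, and let $y \in Y$ be a neighbor of $x$.
Going from $u$ to $z$, then to $x$, and then to $y$, we obtain a walk of length at most $3\ell+1$ whose smallest vertex is $y$.
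So $y \in S_0$.
Hence the $\ell$-basin at $z$ with respect to $S_0$ equals the $\ell$-basin at $z$ with respect to $Y$, and each of its vertices $x$ has at most $\omega$ neighbors in $Y$.
By the observation and the choice of $u$, $x$ has at most $D$ neighbors outside $Y$.
$\Box$

\medskip

The sets $W_{2\ell}(z)$ for $z \in Z$ are distinct and have size at most $\omega$.
So there exist $Z_1 \subseteq Z$ with $|Z_1|=q$ and a set $S_1$ such that $W_{2\ell}(z) \cap W_{2\ell}(z')=S_1$ for all distinct $z,z' \in Z_1$.
Let $S'=S_0 \cup S_1$, so $|S'| \leq 2\omega$ and $|Z_1-S'| \geq 2^{2\omega}m$.
For $z \in Z_1-S'$, let $K_z$ be the $\ell$-basin at $z$ with respect to $S'$.
Its vertices have degree at most $\Delta$ by Claim 1.
The smallest vertex of any path of length at most $2\ell$ between distinct $z,z' \in Z_1$ belongs to $S_1$, so the sets $K_z$ are pairwise disjoint.
For some $m$ choices of $z$, the set of vertices in $S'$ that have a neighbor in $K_z$ is the same set $S$.
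For those $z$, $K_z$ is also the $\ell$-basin at $z$ with respect to $S$.
So Statement 2 holds.
\end{pf}

The size of $S$ in Lemma \ref{basins} depends on $\ell$.
For Theorem \ref{main} we need a bound that does not.
We say that a class $\G$ is {\it $\sigma$-limited} if for every $\ell \geq 0$ there exists $m$ such that no $G \in \G$ has a set $S$ of $\sigma+1$ vertices and $m$ disjoint connected subgraphs of $G-S$ of radius at most $\ell$, each containing a neighbor of every vertex in $S$.

\begin{lemma} \label{good_basin}
Let $s,t,\ell$ be positive integers, and let $\G$ be a class of $(s,t)$-thin graphs with bounded expansion.
Then there exists an integer $\Delta$ such that every nonnull $G \in \G$ has disjoint sets $S,K \subseteq V(G)$ and a vertex $v \in K$ such that every vertex in $K$ has degree at most $\Delta$ in $G$, and either
	\begin{itemize}
		\item[(a)] $K$ is the $\ell$-basin at $v$ with respect to $S$, and every vertex in $K$ has at most $s-1$ neighbors in $S$, or
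		\item[(b)] $|S|=s$, and $K$ is the vertex-set of a component of $G-S$.
	\end{itemize}
If $G$ has no $K_{s,t}$-subgraph, then (a) can be achieved.
If $\G$ is $\sigma$-limited, then we may also require that $|S| \leq \sigma$.
\end{lemma}

\begin{pf}
Let $L=(2\ell+1)t$, and let $\omega$ be an upper bound for the weak $(3L+1)$-coloring numbers in $\G$.
Let $m \geq 2^{2\omega}t$.
If $\G$ is $\sigma$-limited, we also take $m$ to be at least the number given by that definition for radius $L$.
Define $\Delta$ to be the integer given by Lemma \ref{basins} for $L,m,\omega$.

If $G$ has maximum degree at most $\Delta$, then (a) holds with $S=\emptyset$ and any $v$.
So we may assume that we have a set $S$ and $m$ disjoint $L$-basins as in Statement 2 of Lemma \ref{basins}.
If $\G$ is $\sigma$-limited, then $|S| \leq \sigma$ by the choice of $m$.

If one of those basins has no vertex with $s$ neighbors in $S$, then (a) holds for its center.
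Otherwise, there exist $U \subseteq S$ with $|U|=s$ and $t$ of the basins, each containing a vertex complete to $U$.
In particular, $G$ has a $K_{s,t}$-subgraph.
A vertex in $S-U$ would join those $t$ basins into one component of $G-U$, which is impossible as $G$ is $(s,t)$-thin.
So $S=U$.

Let $K'$ be one of the $L$-basins, and let $z$ be its center.
If $K'$ is the vertex-set of a component of $G-S$, then (b) holds with $K=K'$ and $v=z$.
Otherwise, $G-S$ contains a shortest path of length $L$ starting at $z$.
Consider its vertices at distance $j(2\ell+1)$ from $z$, for $0 \leq j \leq t-1$.
The $\ell$-basins at these $t$ vertices are pairwise disjoint subsets of $K'$.
Since $G$ is $(s,t)$-thin, one of them has no vertex complete to $S$.
Since $|S|=s$, (a) holds for that basin.
\end{pf}

Now assume that $\G$ is also monotone, and let $G \in \G$ have $n$ vertices.
Let $G_1=G$.
For $i=1,\dots,n$, apply Lemma \ref{good_basin} to $G_i$ to obtain $S_i,K_i,v_i$, and let $G_{i+1}=G_i-v_i$.
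We say that $i$ has {\it type (a)} if outcome (a) holds, and {\it type (b)} otherwise.
We call the resulting sequence an {\it $(\ell,\Delta)$-elimination} of $G$, and we say that $v_i$ is {\it earlier} than $v_j$ if $i<j$.

A {\it parent} of $v_i$ is a neighbor of $v_i$ in $G_i$ whose degree in $G_i$ is greater than $\Delta$.
The {\it residue} of the elimination is the spanning subgraph $B$ of $G$ obtained by deleting all edges that join a vertex to one of its parents.
This split of the edges is in the spirit of the arguments for defective coloring in \cite{ekkos,oow}.
What we gain from the basins is control over the parents of all vertices near $v_i$ at once.

\begin{lemma} \label{parents}
Let $B$ be the residue of an $(\ell,\Delta)$-elimination of $G$.
	\begin{enumerate}
		\item $B$ has maximum degree at most $\Delta$.
		\item If $u \in K_i$ and every neighbor of $u$ in $G_i$ is in $K_i \cup S_i$, then every parent of $u$ is in $S_i$.
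			In particular, $v_i$ has at most $s$ parents, and it has at most $s-1$ parents if $i$ has type (a).
		\item Let $Y_1,\dots,Y_k$ be sets that are $(1,R)$-bounded in $B$.
			If for every $p$, each vertex with $p$ parents belongs to at least $p+1$ of these sets, then $G$ has a $k$-coloring with clustering $(\Delta+1)^R$.
	\end{enumerate}
\end{lemma}

\begin{pf}
Let $y \in V(G)$, and let $i$ be the smallest index such that $y$ is a vertex of degree at most $\Delta$ in $G_i$.
It exists since $v_j \in K_j$ for every $j$.
Then $y$ is a parent of each of its neighbors $v_j$ with $j<i$.
So every edge of $B$ incident with $y$ is an edge of $G_i$.
This proves Statement 1.

Let $u=v_j \in K_i$, so $j \geq i$.
A parent of $u$ has degree greater than $\Delta$ in $G_j$, hence also in $G_i$, so it is not in $K_i$.
This proves Statement 2.

For Statement 3, color $v_n,v_{n-1},\dots,v_1$ in this order, so that every vertex is colored after its parents.
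Give each vertex $v$ a color $j \in [k]$ such that $v \in Y_j$ and no parent of $v$ has color $j$.
Every monochromatic edge is an edge of $B$.
So a connected subgraph with color $j$ is a connected subgraph of $B[Y_j]$, and its vertices are pairwise at distance at most $R$ in $B$.
By Statement 1, there are at most $(\Delta+1)^R$ of them.
\end{pf}

\section{Covers} \label{sec:covers}

By Lemma \ref{parents}, we need covers of the residue in which every vertex is covered many times.
The first two lemmas of this section are standard in dimension theory.
Lemma \ref{ostrand} goes back to Kolmogorov and Ostrand (see \cite{bdlm}), and Lemma \ref{union} is the argument behind the finite union theorem \cite{bd}.

\begin{lemma} \label{ostrand}
Let $\G$ be a class with asymptotic dimension at most $d$, and let $k \geq d+1$.
Then there is a function $f_k$ such that for every $G \in \G$ and every positive integer $r$, there are $k$ sets that are $(r,f_k(r))$-bounded in $G$ such that each vertex belongs to at least $k-d$ of them.
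\end{lemma}

\begin{pf}
The case $k=d+1$ is the definition.
Assume that $f_k$ exists, and define $f_{k+1}(r)=f_k(3r)+2r$.
Let $Y_1,\dots,Y_k$ be the sets for $G$ and $3r$.
For $j \in [k]$, let $Y_j'$ be the set of vertices at distance at most $r$ from $Y_j$.
Each $r$-chain in $Y_j'$ is followed, at distance at most $r$, by a $3r$-chain in $Y_j$.
So $Y_j'$ is $(r,f_{k+1}(r))$-bounded.

Let $I(v)=\{j \in [k]: v \in Y_j'\}$, and let $Y'_{k+1}=\{v: |I(v)|=k-d\}$.
Every vertex belongs to at least $k+1-d$ of $Y_1',\dots,Y'_{k+1}$.
If $v \in Y'_{k+1}$, then $v \in Y_j$ for every $j \in I(v)$, because $v$ belongs to at least $k-d$ of $Y_1,\dots,Y_k$.
Hence if $u,v \in Y'_{k+1}$ are at distance at most $r$, then $I(v) \subseteq I(u)$, and so $I(v)=I(u)$.
Since $k-d \geq 1$, every $r$-chain in $Y'_{k+1}$ is therefore contained in a single set $Y_j$.
So $Y'_{k+1}$ is $(r,f_{k+1}(r))$-bounded as well.
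\end{pf}

\begin{lemma} \label{union}
If $Y$ is $(r,R)$-bounded in $G$ and $Y'$ is $(R+2r,R')$-bounded in $G$, then $Y \cup Y'$ is $(r,R'+2R+2r)$-bounded in $G$.
\end{lemma}

\begin{pf}
Consider an $r$-chain in $Y \cup Y'$.
We may assume that it meets $Y'$.
Every run of consecutive terms outside $Y'$ is an $r$-chain in $Y$.
So the terms in $Y'$ form an $(R+2r)$-chain, and each end of the original chain is at distance at most $R+r$ from the corresponding end of this chain.
\end{pf}

The basins will only give information at a bounded distance.
The next lemma turns such information into a global $1$-dimensional cover.
It is important that $\rho$ does not depend on the maximum degree.

\begin{lemma} \label{local_global}
Let $\G$ be a class with finite asymptotic dimension.
For any positive integers $w,r$ and $k \geq 2$, there exist integers $\rho \geq 1$ and $R$ such that the following holds.
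If $H \in \G$ and every ball of radius $\rho$ in $H$ induces a subgraph of tree-width at most $w$, then there are $k$ sets that are $(r,R)$-bounded in $H$ such that each vertex of $H$ belongs to at least $k-1$ of them.
\end{lemma}

\begin{pf}
Let $\G$ have asymptotic dimension at most $d$, witnessed by a function $f$.
Let $g$ be the function given by Lemma \ref{ostrand} for $k$ and the class of graphs of tree-width at most $w$, which has asymptotic dimension at most $1$.
We may assume that $f$ and $g$ take nonnegative integer values.
Let $r_0=r$ and $R_0=g(r)$.
For $a \in [d]$, let
$$r_a=R_{a-1}+2r \quad \text{and} \quad R_a=g(r_a)+2R_{a-1}+2r.$$
Let $r^*=\max_a r_a$.
Define $\rho=f(r^*)+r^*$ and $R=R_d$.

Let $V(H)=Z_0 \cup \dots \cup Z_d$, where each $Z_a$ is $(r^*,f(r^*))$-bounded in $H$.
Divide $Z_a$ into {\it pieces}, where two vertices are in the same piece if they are the ends of an $r^*$-chain in $Z_a$.
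Let $P$ be a piece of $Z_a$, and let $H_P$ be the subgraph induced by the ball of radius $\rho$ around some vertex of $P$.
Then $H_P$ has tree-width at most $w$, and it contains every path of $H$ of length at most $r^*$ with an end in $P$.
Take $k$ sets that are $(r_a,g(r_a))$-bounded in $H_P$ and cover each vertex of $H_P$ at least $k-1$ times, and let $Y_{1,P},\dots,Y_{k,P}$ be their intersections with $P$.
Every $r_a$-chain of $H$ contained in $P$ is an $r_a$-chain of $H_P$.
So each $Y_{j,P}$ is $(r_a,g(r_a))$-bounded in $H$.

Let $Y_{j,a}$ be the union of $Y_{j,P}$ over all pieces $P$ of $Z_a$.
Distinct pieces of $Z_a$ are at distance greater than $r^* \geq r_a$, so $Y_{j,a}$ is $(r_a,g(r_a))$-bounded in $H$.
By Lemma \ref{union} and induction on $a$, the set $Y_{j,0} \cup \dots \cup Y_{j,a}$ is $(r,R_a)$-bounded in $H$.
Hence the sets $Y_{j,0} \cup \dots \cup Y_{j,d}$ for $j \in [k]$ are as required.
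\end{pf}

\noindent{\bf Proof of Theorem \ref{dim_intro}.}
The members of $\G$ with no $K_{s,t}$-subgraph form a monotone class of $(s,t)$-thin graphs.
By Lemma \ref{good_basin}, there exists $\Delta$ such that each of them has a $(1,\Delta)$-elimination in which every index has type (a).
So every vertex has at most $s-1$ parents.
The residue $B$ belongs to $\G$.
By Lemma \ref{ostrand}, there are $s+d$ sets that are $(1,f_{s+d}(1))$-bounded in $B$ and cover every vertex at least $s$ times.
The theorem follows from Statement 3 of Lemma \ref{parents}.
\enspace\vrule height5pt depth0pt width5pt

\section{Saving one color} \label{sec:saving}

We can now state and prove the main theorem.

\begin{theorem} \label{main}
Let $s,t,\sigma,w$ be positive integers.
Let $\G$ be a monotone class with bounded expansion and with asymptotic dimension at most $2$ such that
	\begin{enumerate}
		\item every graph in $\G$ is $(s,t)$-thin,
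		\item $\G$ is $\sigma$-limited, and
		\item for every $G \in \G$ and every $S \subseteq V(G)$ with $|S| \leq \sigma$, the vertices in $V(G)-S$ with at least $s-1$ neighbors in $S$ induce a subgraph of tree-width at most $w$.
	\end{enumerate}
Then $\G$ is $(s+1)$-colorable with bounded clustering.
\end{theorem}

\begin{pf}
Let $\rho$ and $R$ be the integers given by Lemma \ref{local_global} for $\G$, with $w+1$, $t+2$ and $s+1$ in place of $w$, $r$ and $k$.
Let $\ell=2\rho+1$.
Let $\Delta$ be the integer given by Lemma \ref{good_basin}.

Let $G \in \G$.
Take an $(\ell,\Delta)$-elimination of $G$ with $|S_i| \leq \sigma$ for every $i$, and let $B$ be its residue.
For $0 \leq p \leq s$, let $V_p$ be the set of vertices with exactly $p$ parents.
These sets partition $V(G)$ by Lemma \ref{parents}.
Let $H=B[V_{s-1} \cup V_s]$.
Both $B$ and $H$ belong to $\G$.

\medskip

\noindent{\bf Claim 1:} Every component of $B[V_s]$ has fewer than $t$ vertices.

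\noindent{\bf Proof of Claim 1:}
Let $J$ be a component of $B[V_s]$, and let $v_i$ be its earliest vertex, so $J \subseteq G_i$.
Since $v_i$ has $s$ parents, $i$ has type (b).
So $|S_i|=s$, and $K_i$ is the vertex-set of a component of $G_i-S_i$.
By Statement 2 of Lemma \ref{parents}, the set of parents of each vertex in $V(J) \cap K_i$ is exactly $S_i$.
Hence no edge of $J$ joins $K_i$ to $S_i$, and so $V(J) \subseteq K_i$.
Every vertex of $J$ is complete to $S_i$, and $G_i$ is $(s,t)$-thin.
So $|V(J)|<t$.
$\Box$

\medskip

\noindent{\bf Claim 2:} Every ball of radius $\rho$ in $H$ induces a subgraph of tree-width at most $w+1$.

\noindent{\bf Proof of Claim 2:}
Let $F$ be the subgraph of $H$ induced by such a ball.
It suffices to bound the tree-width of each block $J$ of $F$.
A shortest path of $F$ between two vertices of $J$ is contained in $J$, so $J$ has diameter at most $2\rho=\ell-1$.
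Let $v_i$ be the earliest vertex of $J$, so $J \subseteq G_i$.
Let $A$ be the set of vertices of $G_i-S_i$ that have at least $s-1$ neighbors in $S_i$.
By assumption, $G_i[A]$ has tree-width at most $w$.
So it is enough to show that $A$ contains all but at most one vertex of $J$.

First assume that $i$ has type (a).
Let $u$ be a vertex of $J$ at distance at most $\ell-1$ from $v_i$ in $G_i-S_i$.
Then $u \in K_i$, and all its neighbors in $G_i$ are in $K_i \cup S_i$.
So all parents of $u$ are in $S_i$.
But $u$ has at least $s-1$ parents and at most $s-1$ neighbors in $S_i$.
Hence $u \in A$, and every neighbor of $u$ in $S_i$ is a parent of $u$.
In particular, no edge of $J$ joins $u$ to $S_i$.
By induction on $j$, for $0 \leq j \leq \ell-1$, every vertex at distance $j$ from $v_i$ in $J$ is therefore at distance at most $j$ from $v_i$ in $G_i-S_i$ and belongs to $A$.
So $V(J) \subseteq A$.

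Now assume that $i$ has type (b).
All parents of the vertices in $K_i$ are in $S_i$, so $V(J) \cap K_i \subseteq A$.
Let $v_j$ be the latest vertex in $V(J) \cap K_i$, and let $U \subseteq S_i$ be the set of its parents.
Then $|S_i-U| \leq 1$.
Each $y \in U$ has degree greater than $\Delta$ in $G_j$, hence in each of $G_1,\dots,G_j$.
So $y$ is a parent of each of its neighbors in $V(J) \cap K_i$.
It follows that every edge of $J$ with exactly one end in $K_i$ has its other end in $S_i-U$.
Since $J$ is connected, has no cut-vertex and meets $K_i$, we have $V(J) \subseteq K_i \cup (S_i-U)$.
So at most one vertex of $J$ is outside $A$.
$\Box$

\medskip

By Claim 2 and Lemma \ref{local_global}, there are sets $Y_1',\dots,Y'_{s+1} \subseteq V(H)$ that are $(t+2,R)$-bounded in $H$ and cover each vertex of $H$ at least $s$ times.
By Claim 1, $V_s$ is $(1,t)$-bounded in $H$.
Let $R_1=R+2t+2$.
By Lemma \ref{union}, each $V_s \cup Y_j'$ is $(1,R_1)$-bounded in $H$.
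Since $H$ is an induced subgraph of $B$, it is also $(1,R_1)$-bounded in $B$.

By Lemma \ref{ostrand} with $d=2$, there are sets $Y_1'',\dots,Y''_{s+1}$ that are $(R_1+2,R_2)$-bounded in $B$ and cover each vertex at least $s-1$ times, where $R_2$ does not depend on $G$.
(When $s=1$, take these sets to be empty.)
For $j \in [s+1]$, define
$$Y_j=V_s \cup Y_j' \cup Y_j''.$$
By Lemma \ref{union}, $Y_j$ is $(1,R_2+2R_1+2)$-bounded in $B$.

A vertex with $s$ parents belongs to all $s+1$ of these sets.
A vertex with $s-1$ parents belongs to at least $s$ of them.
Every other vertex has at most $s-2$ parents and belongs to at least $s-1$ of them.
By Statement 3 of Lemma \ref{parents}, $G$ has an $(s+1)$-coloring with clustering $(\Delta+1)^{R_2+2R_1+2}$.
This number does not depend on $G$.
\end{pf}

\section{Concrete applications} \label{sec:concrete}

\subsection{Excluded minors}

We first verify the third hypothesis of Theorem \ref{main}.

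\begin{lemma} \label{apex_tw}
Let $s,\sigma$ be positive integers, and let $X$ be an $(s-1)$-apex graph.
Then there exists $w$ such that for every $X$-minor free graph $G$ and every $S \subseteq V(G)$ with $|S| \leq \sigma$, the vertices in $V(G)-S$ with at least $s-1$ neighbors in $S$ induce a subgraph of tree-width at most $w$.
\end{lemma}

\begin{pf}
Let $X'$ be a planar graph obtained from $X$ by deleting at most $s-1$ vertices.
Let $X''$ be $X'$ together with $s-1$ new isolated vertices.
Choose $n$ such that $X''$ is a minor of the $n \times n$ grid.
Let $q=2^\sigma$, and choose $w$ such that every graph of tree-width greater than $w$ has an $n^q \times n^q$ grid minor.

We claim that for every $a \geq 1$, if the vertices of the $n^a \times n^a$ grid are labelled with at most $a$ labels, then there are a label and an $n \times n$ grid minor in which every branch set contains a vertex with that label.
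This is clear for $a=1$.
For $a \geq 2$, fix a label that is used, and divide the grid into $n^2$ subgrids with side $n^{a-1}$.
If the label occurs in each of them, we contract them.
Otherwise we apply induction to one in which it does not occur.

Suppose that the subgraph in the statement has tree-width greater than $w$, and take an $n^q \times n^q$ grid minor of it.
Label each branch set with a set $U \subseteq S$ of size $s-1$ to which one of its vertices is complete.
By the claim, for one such set $U$, $G$ has a minor consisting of $U$ and a copy of $X''$ whose vertices are complete to $U$.
Contract a matching between $U$ and the $s-1$ new vertices of $X''$.
Then $U$ becomes a clique to which all vertices of $X'$ are complete.
So $X$ is a minor of $G$, a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{apex_intro}.}
Let $\G$ be the class of $(s,t)$-thin $X$-minor free graphs.
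It is monotone, and by Theorem \ref{known} it has bounded expansion and asymptotic dimension at most $2$.
Let $\sigma=|V(X)|+1$.
Since $X$ is a minor of $K_{\sigma+1,\sigma+1}$, $\G$ is $\sigma$-limited.
So Theorem \ref{main} applies by Lemma \ref{apex_tw}.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

The next corollary is the main theorem of Dujmovi\'c, Esperet, Morin and Wood \cite{demw}.
It is not new; we include it to show that it is a special case of Theorem \ref{apex_intro}.
Let ${\mathcal J}_{s,t}$ be the set of graphs obtained from a tree on $t$ vertices by adding a clique of size $s$ to which all vertices of the tree are complete.
Since ${\mathcal J}_{h-2,2}=\{K_h\}$, the corollary includes the statement that $K_h$-minor free graphs are $(h-1)$-colorable with bounded clustering.

\begin{corollary}[\cite{demw}]
For any positive integers $s,t$, the graphs with no minor in ${\mathcal J}_{s,t}$ are $(s+1)$-colorable with bounded clustering.
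\end{corollary}

\begin{pf}
The member of ${\mathcal J}_{s,t}$ obtained from a path is $(s-1)$-apex.
So it suffices to show that a graph $G$ with no minor in ${\mathcal J}_{s,t}$ is $(s,s+t)$-thin.
Suppose that $|U|=s$ and some component of $G-U$ has $s+t$ vertices complete to $U$.
Contracting that component onto those vertices gives a connected graph on $s+t$ vertices, all complete to $U$.
Keep a subtree on $t$ of them, and contract a matching between $U$ and the other $s$.
The result contains a member of ${\mathcal J}_{s,t}$, a contradiction.
\end{pf}

\subsection{Few crossings per edge}

Question \ref{que_layered} has a positive answer for classes that are $\sigma$-limited for some $\sigma$.

\begin{corollary} \label{cor_layered}
Let $s \geq 2$, and let $\G$ be a monotone class of $(s,t)$-thin graphs with bounded layered tree-width.
If $\G$ is $\sigma$-limited for some positive integer $\sigma$, then $\G$ is $(s+1)$-colorable with bounded clustering.
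\end{corollary}

\begin{pf}
Let $w_0$ be an upper bound for the layered tree-width in $\G$.
If $|S| \leq \sigma$, then the vertices with a neighbor in $S$ lie in at most $3\sigma$ layers, so they induce a subgraph of tree-width at most $3\sigma w_0$.
Since $s-1 \geq 1$, the third hypothesis of Theorem \ref{main} holds.
The others hold by assumption and by Theorem \ref{known}.
\end{pf}

\noindent{\bf Proof of Theorem \ref{crossing_intro}.}
The class of $(g,p)$-planar graphs is monotone and has bounded layered tree-width.
We show that it is $2$-limited.
The case of radius $0$ then gives an integer $t$ such that no member has a $K_{3,t}$-subgraph, so Corollary \ref{cor_layered} applies with $s=3$.

Given $\ell$, let $m=(2g+3)(p(3\ell+3)+1)$.
Suppose that a $(g,p)$-planar graph $G$ has a set $S$ of three vertices and disjoint connected subgraphs $F_1,\dots,F_m$ of $G-S$ of radius at most $\ell$, each containing a neighbor of every vertex in $S$.
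For each $j$, let $F_j'$ be a union of three paths of length at most $\ell+1$ from a center of $F_j$ to the three vertices in $S$, with all other vertices in $F_j$.
These graphs are edge-disjoint, and each has at most $3\ell+3$ edges.
So in the drawing, each of them crosses at most $p(3\ell+3)$ of the others.
Hence we can choose $2g+3$ of them such that no two cross each other.
Delete everything else, and place a new vertex at each remaining crossing.
We obtain a graph of Euler genus at most $g$ with a $K_{3,2g+3}$-minor.
This contradicts Euler's formula.
\enspace\vrule height5pt depth0pt width5pt

\section{Layered tree-width} \label{sec:layered}

The graph $T_s$ uses one set of $s-1$ vertices to remove $s-1$ colors from a whole grid, and this makes its layered tree-width large.
We will instead use a different set for each row.
Duplication ensures that for some grid, all these sets have the same colors.

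\bigskip

\noindent{\bf Proof of Theorem \ref{layered_intro}.}
Let $n=c+1$ and $N=scn^2$.
We first define families $\D_1,\dots,\D_n$ of disjoint copies of $D_s$, with no edges between distinct copies.
Let $\D_1$ consist of one copy.
For $i \in [n-1]$, let $\D_{i+1}$ consist of one new copy $D(Q)$ for each clique $Q$ of size $s-1$ in a member of $\D_i$.
A {\it branch} is a sequence $(Q_1,\dots,Q_n)$ of cliques of size $s-1$ such that $Q_1$ is in the member of $\D_1$, and $Q_{i+1}$ is in $D(Q_i)$ for every $i \in [n-1]$.

For each branch $(Q_1,\dots,Q_n)$, add a new triangulated $n \times N$ grid, and for each $i \in [n]$, make every vertex in row $i$ of this grid complete to $Q_i$.
Let $G$ be the resulting graph.

\medskip

\noindent{\bf Claim 1:} $G$ has no $K_{s,s+6}$-subgraph.

\noindent{\bf Proof of Claim 1:}
Let $U$ be a set of $s$ vertices.
Every grid vertex has degree at most $s+5$, so we may assume that $U$ contains no grid vertex.
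Every grid vertex has only $s-1$ neighbors outside its grid, so no grid vertex is complete to $U$.
Hence if some vertex is complete to $U$, then $U$ and all such vertices lie in one copy of $D_s$.
There are at most $s+1$ such vertices by Proposition \ref{obvious}.
$\Box$

\medskip

\noindent{\bf Claim 2:} $G$ has layered tree-width at most $s+1$.

\noindent{\bf Proof of Claim 2:}
Let layer $i$ consist of the members of $\D_i$ and row $i$ of every grid.
This is a layering of $G$.

Each member of $\D_i$ is reached by a unique sequence $Q_1,\dots,Q_{i-1}$ of cliques.
Take a tree-decomposition of this member with bags of size at most $s+1$, and add $Q_1 \cup \dots \cup Q_{i-1}$ to all of its bags.
If $i \geq 2$, join one of its nodes to a node whose bag contains $Q_{i-1}$, in the decomposition of the member of $\D_{i-1}$ that contains $Q_{i-1}$.
Such a node exists because $Q_{i-1}$ is a clique, and its bag also contains $Q_1,\dots,Q_{i-2}$.

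For the grid of a branch $(Q_1,\dots,Q_n)$, take the path-decomposition whose bags consist of two consecutive columns, and add $Q_1 \cup \dots \cup Q_n$ to all of its bags.
Join one of its nodes to a node whose bag contains $Q_n$, in the decomposition of the member of $\D_n$ that contains $Q_n$.
The result is a tree-decomposition of $G$, and each bag has at most $s+1$ vertices in each layer.
$\Box$

\medskip

Suppose that $G$ has a coloring with colors $1,\dots,s+1$ and clustering $c$.
By Proposition \ref{obvious}, every copy of $D_s$ has a clique that receives all $s+1$ colors.
So every copy has a clique of size $s-1$ whose colors are exactly $1,\dots,s-1$.
Choosing such cliques one after another, we obtain a branch $(Q_1,\dots,Q_n)$ in which every $Q_i$ has the colors $1,\dots,s-1$.

Consider the grid of this branch.
For each $a \in [s-1]$, every vertex with color $a$ in row $i$ is adjacent to the vertex with color $a$ in $Q_i$, so there are at most $c-1$ of them.
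Hence fewer than $scn$ vertices of the grid have a color in $[s-1]$.
The grid splits into $scn$ disjoint triangulated $n \times n$ grids, so one of these only uses the colors $s$ and $s+1$.
By the Hex lemma, it contains a monochromatic path with at least $n>c$ vertices, a contradiction.
\enspace\vrule height5pt depth0pt width5pt

\section{Concluding remarks}

For graphs with no $K_{s,t}$-subgraph, we have shown that $s+1$ colors suffice if an $(s-1)$-apex minor is excluded, and that $s+2$ colors may be needed if the layered tree-width is bounded.
Corollary \ref{cor_layered} explains the difference.
In the graphs of Section \ref{sec:layered}, the number of high-degree vertices attached to a basin grows with its radius, and this cannot happen in a class that excludes a minor.

Theorem \ref{apex_intro} is sharp in terms of the number of apex vertices, but it does not determine the number of colors for every individual graph $X$.
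For instance, it does not cover the case that $s=2$ and $X$ is a disjoint union of two nonplanar $1$-apex graphs.
We also do not obtain the list version of Theorem \ref{apex_intro}, which is known for $s=2$ on surfaces \cite{dvorak}, because our covers use one set for each color of a fixed palette.
Finally, we have not estimated the clustering.
It depends on the functions in Theorem \ref{known}, and the bound on the asymptotic dimension of minor-closed classes in \cite{bbeglps} relies on the graph minor structure theorem.

\end{document}
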